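\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\nz}[1]{{#1}^{\sqcup0}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\znzo}{(\ZZ/n\ZZ)\sqcup\{0\}}

\begin{document}

\title[Cyclic homomorphisms and Cuntz limits]{Sums of cyclic homomorphisms\\ and the monoids of Cuntz limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M17, 46L35; Secondary 06F05, 46L80}
\keywords{Refinement monoid, regular monoid, direct limit, pure subgroup, Cuntz algebra}

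\begin{abstract}
Goodearl, Pardo, and Wehrung identified the direct limits of finite direct sums of monoids $\znzo$ as the strongly periodic conical refinement monoids in which the natural maps between maximal subgroups are pure embeddings. We give a short proof of their theorem. In such a monoid, the inclusion of a finitely generated submonoid is shown to be a finite sum of homomorphisms, each passing through a cyclic group with a zero adjoined. The summands come from one induction along a finite chain of ideals, and the only outside result needed is the cyclic decomposition of finitely generated abelian groups. The same argument proves the extension by Pardo and Wehrung in which $\ZZ\sqcup\{0\}$ is also a building block.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of a theorem on abelian monoids, due to Goodearl, Pardo, and Wehrung \cite[Theorem~6.4]{GPW}, whose origin lies in the classification of C*-algebras. Following those authors, we call a C*-algebra a \emph{Cuntz limit} if it is the inductive limit of a sequence of finite products of matrix algebras over the Cuntz algebras $\cO_n$, $2\le n<\infty$. (The algebra $\cO_n$ is universal for $n$ isometries whose range projections add up to $1$.) Operator algebras play no part in the proofs until the last section.

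R\o rdam \cite{Ro} classified the unital Cuntz limits $A$ built from even $n$. His invariant amounts to the monoid $V(A)$ of equivalence classes of projections in matrices over $A$, together with the class of the unit. Since $V(\cO_{n+1})\cong\znzo$, the search for the range of this invariant leads to the following question.
\begin{quote}\em
Which abelian monoids are direct limits of finite direct sums of monoids $\znzo$ with $n\ge1$?
\end{quote}
The corresponding question for AF algebras is answered by the theorem of Effros, Handelman, and Shen \cite{EHS}. If only $n=1$ is allowed, one obtains the distributive semilattices, by Bulman-Fleming and McDowell \cite{BFM}; see also \cite[Theorem~6.6]{GW}. The full answer, found in \cite{GPW}, is restated below as Theorem~\ref{T:Main}. Pardo and Wehrung \cite[Theorem~6.6]{PW} later admitted $\ZZ\sqcup\{0\}$ as a further building block.

The proof in \cite{GPW} has two main stages. A finite monoid satisfying the conditions is shown to be a retract of a sum of building blocks, and an arbitrary one is shown to be a directed union of finite submonoids that again satisfy the conditions. Both stages split a distributive lattice of subgroups along its join-irreducible elements, using Kulikov's theorem on bounded pure subgroups. They are supported by a characterization of refinement, a representation theorem, and a reduction to bounded exponent. The proof in \cite{PW} has the same plan and needs, in addition, two approximation theorems for lattices of subgroups.

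We do not construct submonoids with refinement at all. Given any finitely generated submonoid $N$ of the monoid $M$ under study, we approximate the inclusion $N\to M$ by sums $\psi$ of homomorphisms that pass through single building blocks. The error is measured by an ideal $J$ such that
\[
x\in\psi(x)+J\qquad\text{for all }x\in N.
\]
Lemma~\ref{L:Step} adds a few summands to $\psi$ and makes $J$ smaller. After finitely many steps $J=\{0\}$, and the inclusion has been factored through a finite sum of building blocks. None of the steps listed in the previous paragraph is needed, and torsion plays no role, so the theorem of \cite{PW} is proved at the same time. The directed union theorem \cite[Theorem~6.1]{GPW} is bypassed rather than reproved.

Several ingredients are borrowed, although we prove them in full. Proposition~\ref{P:Nec} is \cite[Proposition~3.1]{GPW}, and Lemma~\ref{L:Meet}(b) is a form of one half of the Mayer--Vietoris property of that paper. Lemma~\ref{L:Lift} uses the classical device for lifting an element modulo a pure subgroup \cite[\S28]{Fu}. Lemma~\ref{L:Lim} is a criterion of Lazard--Shannon type; compare \cite{Sh}, \cite[Lemma~3.4]{GW}, and \cite[Theorem~2.6]{AG}. Intersections of principal ideals, and large idempotents inside them, are also used in the proof of \cite[Theorem~6.1]{GPW}, which extends a result of Pudl\'ak \cite{Pu}. The new part is the approximation argument of Section~\ref{S:FG}.

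\section{Background}

\subsection*{Monoids}
Monoids are abelian and additive. We write $x\le y$ if $x+z=y$ for some $z$, and we put $[0,y]=\{x\mid x\le y\}$. A monoid $M$ is \emph{conical} if $[0,0]=\{0\}$. It is a \emph{refinement monoid} if, whenever $x_1+x_2=y_1+y_2$, there is a $2\times2$ matrix over $M$ with row sums $x_1,x_2$ and column sums $y_1,y_2$. Refinement implies \emph{Riesz decomposition}: if $a\le x+y$, then $a=a'+a''$ with $a'\le x$ and $a''\le y$.

By an \emph{ideal} we mean a submonoid $I$ such that $x\le y\in I$ implies $x\in I$. Intersections of ideals are ideals. In a refinement monoid, Riesz decomposition shows that the sum $I+J=\{a+b\mid a\in I,\ b\in J\}$ of two ideals is an ideal.

A \emph{subgroup} of $M$ is a subsemigroup that is a group; its neutral element need not be $0$. For a group $A$, we write $\nz{A}$ or $A\sqcup\{0\}$ for $A$ with a new zero adjoined. The empty direct sum of monoids is $\{0\}$. A subgroup $H$ of an abelian group $G$ is \emph{pure} if $H\cap nG=nH$ for all $n\ge1$.

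\subsection*{Semilattices of groups}
A monoid $M$ is \emph{regular} if $2x\le x$ for all $x$. In that case $x,y\le z$ implies $x+y\le z$, so each $[0,z]$ is an ideal.

Let us recall why a regular monoid is a union of groups. An idempotent $e=2e$ satisfies $e+z=z$ whenever $e\le z$. Hence
\[
G_M[e]=\{x\in M\mid e\le x\le e\}
\]
is a group with neutral element $e$; if $x$ lies in it and $x+z=e$, the inverse of $x$ is $x^-=z+e$. Given any $x\in M$, choose $y$ with $2x+y=x$. Then $\epsilon(x)=x+y$ is an idempotent with $x\in G_M[\epsilon(x)]$, and it is the only one. For idempotents $e\le f$, the rule $x\mapsto x+f$ defines a group homomorphism $G_M[e]\to G_M[f]$.

We call $M$ \emph{strongly periodic} if each $x\in M$ satisfies $(m+1)x=x$ for some $m\ge1$. The least such $m$ is the \emph{order} of $x$. Such a monoid is regular, and its cyclic subgroups are finite.

\section{Regular refinement monoids}\label{S:Reg}

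We first record the necessary conditions, and then draw two consequences from them.

\begin{definition}
Let $\cR$ be the class of regular conical refinement monoids $M$ that satisfy the following two conditions of \cite{GPW}, for all idempotents $e\le f$.
\begin{itemize}
\item[(emb)] The map $G_M[e]\to G_M[f]$, $x\mapsto x+f$, is injective.
\item[(pur)] Its image is a pure subgroup of $G_M[f]$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P:Nec}
Let $M$ be a direct limit of finite direct sums of monoids $\nz{A}$, where the $A$ are abelian groups. Then $M\in\cR$. If the $A$ are finite, then $M$ is strongly periodic.
\end{proposition}

\begin{proof}
The class $\cR$ is defined by statements of the following form: each solution of one finite system of equations extends to a solution of another. (Express each inequality by an equation with an extra unknown, and use one statement for each $n$ in the definition of purity.) Such statements pass to finite direct sums and to direct limits, so it suffices to consider $\nz{A}$.

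This monoid is regular and conical. Conditions (emb) and (pur) are trivial, since either $e=f$ or $G_M[e]=\{0\}$. An equation $x_1+x_2=y_1+y_2$ has an obvious refinement if one of its terms is $0$, and otherwise it is refined by
\[
\begin{pmatrix}x_1&0\\ y_1+x_1^-&y_2\end{pmatrix}.
\]
Finally, if the $A$ are finite, each element of $M$ is the image of an element of a strongly periodic monoid.
\end{proof}

For the rest of this section, fix $M\in\cR$ and an idempotent $t\in M$, and put $G=G_M[t]$. For $x\le t$ write $\ol{x}=x+t$. This defines a monoid homomorphism $[0,t]\to G$, which sends every idempotent to the neutral element $0_G$. By (emb),
\begin{equation}\label{E:emb}
x\le y\le x\ \text{ and }\ \ol{x}=\ol{y}\quad\Longrightarrow\quad x=y
\qquad(x,y\le t).
\end{equation}

\begin{lemma}\label{L:Meet}
Let $I,J\subseteq[0,t]$ be ideals, with images $\ol{I},\ol{J}$ in $G$.
\begin{itemize}
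\item[(a)] $\ol{I}$ is a pure subgroup of $G$.
\item[(b)] $\ol{I}\cap\ol{J}=\ol{I\cap J}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The submonoid $\ol{I}$ is the union of the pure subgroups $G_M[e]+t$, where $e$ runs over the idempotents of $I$.

(b) Suppose that $\ol{x}=\ol{y}$ with $x\in I$ and $y\in J$. By \eqref{E:emb}, $x+\epsilon(y)=y+\epsilon(x)$. Refinement gives
\[
x=a+b,\qquad \epsilon(y)=c+d,\qquad y=a+c,\qquad \epsilon(x)=b+d.
\]
Then $a,d\in I\cap J$ and $\ol{b}=-\ol{d}$, so $\ol{x}=\ol{a}-\ol{d}\in\ol{I\cap J}$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{L:Lift}
Let $J\subseteq[0,t]$ be an ideal, let $\pi\colon[0,t]\to G/\ol{J}$ be the map $x\mapsto\ol{x}+\ol{J}$, and let $w\le t$ be an idempotent. Then each cyclic subgroup of the group $\pi([0,w])$ is the isomorphic image under $\pi$ of a subgroup of $G_M[w]$.
\end{lemma}

\begin{proof}
Let $\pi(a)$ be a generator, with $a\le w$. Replacing $a$ by $a+w$, we may assume that $a\in G_M[w]$. If $\pi(a)$ has infinite order, take the subgroup generated by $a$. If it has finite order $n$, then $n\ol{a}$ lies in $\ol{[0,w]}\cap\ol{J}$. By both parts of Lemma~\ref{L:Meet}, $n\ol{a}=n\ol{d}$ for some $d\in[0,w]\cap J$. The element $c=a+d^-$ of $G_M[w]$ satisfies $\pi(c)=\pi(a)$ and $n\ol{c}=0_G$. Thus $nc=w$ by \eqref{E:emb}, and we take the subgroup generated by $c$.
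\end{proof}

\section{Direct limits}

The next lemma reduces our task to the factorization of inclusion maps.

\begin{lemma}\label{L:Lim}
Let $\cB$ be a class of finitely generated monoids, and let $M$ be a monoid. Suppose that the inclusion of each finitely generated submonoid of $M$ factors through a member of $\cB$. Then $M$ is a direct limit of members of $\cB$. If $M$ is countable, it is the direct limit of a sequence of them.
\end{lemma}

\begin{proof}
As index set take the finite subsets $F$ of $M\sqcup\NN$, ordered by inclusion. It is directed and has no maximal element. By recursion on $|F|$, choose homomorphisms
\[
N_F\xrightarrow{\ \eta_F\ }B_F\xrightarrow{\ \mu_F\ }M,\qquad B_F\in\cB,
\]
whose composite is the inclusion, where $N_F$ is the submonoid generated by $F\cap M$ and all $\mu_E(B_E)$ with $E\subsetneq F$. Note that $N_F$ is finitely generated.

For $E\subsetneq F$ put $f_{EF}=\eta_F\mu_E$. Then $\mu_Ff_{EF}=\mu_E$, and hence $f_{FH}f_{EF}=\eta_H\mu_E=f_{EH}$ for $F\subsetneq H$. So we have a direct system, and the $\mu_F$ induce a homomorphism $\varinjlim B_F\to M$. It is surjective because $F\cap M\subseteq\mu_F(B_F)$. It is injective because two elements with the same image under $\mu_E$ have the same image under $f_{EF}$. If $M$ is countable, the index set has a cofinal sequence.
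\end{proof}

\section{Finitely generated submonoids}\label{S:FG}

Let $M\in\cR$, and let $N$ be a finitely generated submonoid of $M$. Put $t=\epsilon(s)$, where $s$ is the sum of a finite set of generators of $N$. Then $N\subseteq[0,t]$, and we use the notation of Section~\ref{S:Reg} for this $t$.

\begin{definition}
A homomorphism $N\to M$ is \emph{cyclic} if it factors through the natural map $\nz{C}\to M$ for some cyclic subgroup $C$ of $M$.
\end{definition}

Homomorphisms are added pointwise. The following lemma moves the error of an approximation from $I+J$ into $J$.

\begin{lemma}\label{L:Step}
Let $I,J\subseteq[0,t]$ be ideals such that
\begin{equation}\label{E:alt}
I\subseteq[0,x]\quad\text{or}\quad I\cap[0,x]\subseteq J,\qquad\text{for each }x\in N.
\end{equation}
Let $\psi\colon N\to M$ be a homomorphism such that $x\in\psi(x)+I+J$ for all $x\in N$. Then there is a finite sum $\beta$ of cyclic homomorphisms such that $x\in\psi(x)+\beta(x)+J$ for all $x\in N$.
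\end{lemma}

\begin{proof}
Write each of the finitely many generators $x$ of $N$ as $\psi(x)+a+b$ with $a\in I$ and $b\in J$, and choose an idempotent $w\in I$ above all the elements $a$ that occur. Adding these equations, we can write every $x\in N$ as
\begin{equation}\label{E:dec}
x=\psi(x)+a_x+b_x,\qquad a_x\le w,\quad b_x\in J.
\end{equation}
Put
\[
Z=\{x\in N\mid I\cap[0,x]\subseteq J\}.
\]
Then $0\in Z$ because $M$ is conical, and Riesz decomposition shows that $x+y\in Z$ if and only if $x,y\in Z$. Moreover, $a_x\in J$ for all $x\in Z$.

Let $\pi\colon[0,t]\to G/\ol{J}$ be as in Lemma~\ref{L:Lift}. The formula
\[
\delta(x)=\pi(x)-\pi(\psi(x))=\pi(a_x)
\]
defines a homomorphism $\delta\colon N\to\pi([0,w])$ that vanishes on $Z$. Its image generates a finitely generated group, which we write as $D_1\oplus\dots\oplus D_k$ with $k\ge1$ and all $D_i$ cyclic. By Lemma~\ref{L:Lift}, $\pi$ maps some subgroup $C_i$ of $G_M[w]$ isomorphically onto $D_i$. Let $\delta_i\colon N\to C_i$ be the lift of the $i$th component of $\delta$, and define
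\[
\beta_i(x)=\begin{cases}0&(x\in Z)\\ \delta_i(x)&(x\notin Z).\end{cases}
\]
Since $x+y\in Z$ exactly when $x,y\in Z$, and since $\delta_i$ sends $Z$ to the neutral element of $C_i$, this rule is a homomorphism $N\to\nz{C_i}$. We regard it as a cyclic homomorphism $N\to M$, and put $\beta=\beta_1+\dots+\beta_k$.

If $x\in Z$, then $\beta(x)=0$ and $a_x+b_x\in J$, so \eqref{E:dec} gives the conclusion.

If $x\notin Z$, then $I\subseteq[0,x]$ by \eqref{E:alt}. Also $\beta(x)\in G_M[w]\subseteq I$ and $\pi(\beta(x))=\pi(a_x)$. Hence $\ol{a_x}-\ol{\beta(x)}$ lies in $\ol{I}\cap\ol{J}$, and by Lemma~\ref{L:Meet}(b) it equals $\ol{d}$ for some $d\in I\cap J$. Put
\[
y=\psi(x)+\beta(x)+d+b_x.
\]
Then $\ol{y}=\ol{x}$. We have $y\le x$ because all four summands lie in $[0,x]$, and $x\le y$ because $a_x\le w\le\beta(x)$. By \eqref{E:emb}, $x=y\in\psi(x)+\beta(x)+J$.
\end{proof}

\begin{theorem}\label{T:Sum}
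Let $N$ be a finitely generated submonoid of a monoid $M\in\cR$. Then the inclusion $N\to M$ is a finite sum of cyclic homomorphisms. Consequently, it factors through $\nz{C_1}\oplus\dots\oplus\nz{C_l}$ for some cyclic subgroups $C_1,\dots,C_l$ of $M$.
\end{theorem}

\begin{proof}
If $x\in N$ is written as a sum of generators, the ideal $[0,x]$ depends only on which generators occur. So there are finitely many such ideals. List the intersections of nonempty families of them, without repetition, as
\[
\{0\}=I_0,\ I_1,\ \dots,\ I_r=[0,t],
\]
in such a way that $I_p\subseteq I_q$ implies $p\le q$. Put $J_q=I_0+\dots+I_q$. For $q\ge1$ and $x\in N$, the ideal $I_q\cap[0,x]$ is on the list, so it is either $I_q$ or some $I_p$ with $p<q$. Thus \eqref{E:alt} holds for $I=I_q$ and $J=J_{q-1}$.

The zero homomorphism $\psi$ satisfies $x\in\psi(x)+J_r$ for all $x\in N$. Apply Lemma~\ref{L:Step} for $q=r,r-1,\dots,1$, replacing $\psi$ by $\psi+\beta$ each time. We end with a finite sum $\psi$ of cyclic homomorphisms such that $x\in\psi(x)+J_0$, that is, $x=\psi(x)$, for all $x\in N$.

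If the summands of $\psi$ factor as $N\to\nz{C_i}\to M$, then $\psi$ factors as $N\to\bigoplus_i\nz{C_i}\to M$, where the second map adds the coordinates.
\end{proof}

\section{Characterization of the direct limits}

We can now deduce \cite[Theorem~6.4]{GPW}.

\begin{theorem}[Goodearl, Pardo, and Wehrung]\label{T:Main}
For an abelian monoid $M$, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ is a direct limit of finite direct sums of monoids $\znzo$ with $n\ge1$.
\item[(ii)] $M$ is a strongly periodic conical refinement monoid satisfying \textup{(emb)} and \textup{(pur)}.
\end{itemize}
If these conditions hold and $M$ is countable, the direct system may be taken to be a sequence.
\end{theorem}

\begin{proof}
Proposition~\ref{P:Nec} shows that (i) implies (ii). If (ii) holds, then $M\in\cR$. By Theorem~\ref{T:Sum} and Lemma~\ref{L:Lim}, $M$ is a direct limit of finite direct sums of monoids $\nz{C}$, where the $C$ are cyclic subgroups of $M$. These groups are finite because $M$ is strongly periodic.
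\end{proof}

The groups used in this proof are subgroups of $M$, so their orders are orders of elements of $M$. This gives the nontrivial direction of \cite[Corollary~6.5]{GPW} with no further work.

\begin{corollary}
Let $\fm$ be a supernatural number. If $M$ satisfies \textup{(ii)} and the order of each of its elements divides $\fm$, then only integers $n\mid\fm$ are needed in \textup{(i)}.
\end{corollary}

Periodicity was used only in the last sentence of the proof of Theorem~\ref{T:Main}. Omitting that sentence, we obtain the characterization of \cite{PW}.

\begin{theorem}[Pardo and Wehrung]
The direct limits of finite direct sums of monoids $\znzo$ and $\ZZ\sqcup\{0\}$ are exactly the members of $\cR$.
\end{theorem}

\section{Cuntz limits}

For completeness we derive the C*-algebraic consequences \cite[Theorems~7.2 and~7.5]{GPW}. Here we follow the reasoning of that paper and of \cite[Lemma~6.1]{Ro}, and claim no simplification. We use the following standard facts.
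\begin{itemize}
\item The functor $V$ preserves finite products and inductive limits, and $V(M_m(A))\cong V(A)$ \cite[\S5.2]{Bl}.
\item If $q$ is a projection in $A$ and $[q]=v_1+\dots+v_k$ in $V(A)$, then $q$ is an orthogonal sum of projections in $A$ with classes $v_1,\dots,v_k$; see \cite[Lemma~3.1]{PW}.
\item There is an isomorphism $V(\cO_{n+1})\cong\nz{(\ZZ/n\ZZ)}$ sending $[1]$ to $1+n\ZZ$ \cite{Cu}.
\end{itemize}
An \emph{order-unit} of $M$ is an element $u$ such that every element lies below a multiple of $u$. In a regular monoid this means that $M=[0,u]$.

\begin{theorem}
An abelian monoid $M$ is isomorphic to $V(A)$ for some Cuntz limit $A$ if and only if it is countable and satisfies condition \textup{(ii)} of Theorem~\textup{\ref{T:Main}}. In that case, for each order-unit $u$ of $M$ there is a unital Cuntz limit $A$ with $(V(A),[1_A])\cong(M,u)$.
\end{theorem}

\begin{proof}
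Necessity follows from the facts above and Theorem~\ref{T:Main}. Conversely, write $M$ as the limit of a sequence $f_k\colon B_k\to B_{k+1}$ of finite direct sums of monoids $\nz{(\ZZ/n\ZZ)}$. Choose $u_k\in B_k$ with no coordinate equal to the adjoined zero. Then $f_k(u_k)\le u_{k+1}$.

If an order-unit $u$ is given, we choose differently. After dropping some initial terms, take $u_1\in B_1$ that maps to $u$, put $u_{k+1}=f_k(u_k)$, and replace $B_k$ by $[0,u_k]$. This discards the summands in which $u_k$ vanishes, and the limit is still $[0,u]=M$.

Write $B_k=\bigoplus_j\nz{(\ZZ/n_j\ZZ)}$ and $u_k=\sum_jm_jg_j$, where $g_j$ is the standard generator of the $j$th summand and $m_j\ge1$. Put $A_k=\prod_jM_{m_j}(\cO_{n_j+1})$, so that $(V(A_k),[1])\cong(B_k,u_k)$. Choose a projection $q\in A_{k+1}$ of class $f_k(u_k)$, taking $q=1$ if $f_k(u_k)=u_{k+1}$. Split $q$ into orthogonal projections, with $m_j$ of class $f_k(g_j)$ for each $j$, and let $p_j$ be one of those belonging to $j$.

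Since $(n_j+1)[p_j]=[p_j]$, there is a $*$-homomorphism $\cO_{n_j+1}\to p_jA_{k+1}p_j$ with $1\mapsto p_j$. The $m_j\times m_j$ amplifications of these maps add up to a $*$-homomorphism $\phi_k\colon A_k\to A_{k+1}$ with $\phi_k(1)=q$. The map $V(\phi_k)$ agrees with $f_k$ on the generators $g_j$, hence everywhere. Therefore $A=\varinjlim(A_k,\phi_k)$ satisfies $V(A)\cong M$. If $u$ was given, all $\phi_k$ are unital, and $[1_A]$ corresponds to $u$.
\end{proof}

\end{document}
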